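\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ka}{\kappa}
\newcommand{\del}{\partial}
\newcommand{\n}{\nabla}
\DeclareMathOperator{\graph}{graph}

\begin{document}

\title[A short proof for ICF in hyperbolic space]
{A short proof of convergence for inverse curvature flows in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E10, 35K55}
\keywords{Inverse curvature flows, hyperbolic space, Killing fields}

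\begin{abstract}
We give a short proof of Scheuer's theorem on long time existence and smooth
convergence for starshaped hypersurfaces of $\Hy^{n+1}$ expanding with speed
$F^{-p}$, $p>0$. The proof does not need the smallness condition on the initial
oscillation that the theorem imposes for $p>1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of expanding flows of nonconvex hypersurfaces goes back to Gerhardt
\cite{G90} and Urbas \cite{U}. They showed that starshaped hypersurfaces of
$\R^{n+1}$ moving with speed $1/F$ become round, where $F$ is a concave
curvature function of degree one. Other powers of $F$ were treated in
\cite{G14}. This paper is about the flow
\[
\dot x=F^{-p}\nu,\qquad 0<p<\infty,
\]
in $\Hy^{n+1}$, $n\ge2$. The case $p=1$ is due to Gerhardt \cite{G11}; see also
Ding \cite{D} for the mean curvature. Scheuer \cite{S1} proved long time
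existence and smooth convergence for all $p$. For $p>1$ he assumes convexity
and, to obtain convergence, small initial oscillation. In \cite{S2} he removed
the second assumption for $p\le1/(1-\epsilon_0)$ and functions with
$\ka_i\,\del F/\del\ka_i\ge\epsilon_0F$, by improving one step of the original
argument. Warped products are considered in \cite{S3} for $p\le 1$.

Our purpose is to prove the theorem of \cite{S1} by a much shorter argument,
which needs no oscillation condition for any $p$. We use the following
terminology.

\begin{defn}
Let $\Gamma\subset\R^n$ be an open, convex, symmetric cone containing
$\Gamma_+=\{\ka\colon\ka_i>0\text{ for all }i\}$. We call a hypersurface
\emph{admissible} if its vector of principal curvatures lies in $\Gamma$
everywhere. A function $F$ on $\Gamma$ is \emph{monotone} if
$\del F/\del\ka_i>0$ for all $i$.
\end{defn}

\begin{thm}\label{main}
Let $p>0$ and let $\Gamma$ be as above, with $\Gamma=\Gamma_+$ if $p>1$. Let
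$F\in C^\infty(\Gamma)\cap C^0(\bar\Gamma)$ be symmetric, monotone, concave and
homogeneous of degree one, with
\[
F>0\ \text{ in }\Gamma,\qquad F=0\ \text{ on }\del\Gamma,\qquad F(1,\dots,1)=n.
\]
Let $x_0\colon M\to\Hy^{n+1}$ embed a smooth, closed, admissible hypersurface
$M_0$, which in geodesic polar coordinates is the graph of a smooth positive
function on $\Sp^n$. Then the following hold.

\textup{(1)} The problem
\begin{equation}\label{flow}
\dot x=F^{-p}\nu,\qquad x(0,\cdot)=x_0,
\end{equation}
with $\nu$ the outer normal, has a unique smooth admissible solution on
$[0,\infty)\times M$. Each $M_t=x(t,M)$ is the graph of a function
$u(t,\cdot)$ on $\Sp^n$.

\textup{(2)} There is a constant $C=C(n,p,F,M_0)$ such that
\[
|h^i_j-\delta^i_j|\le Ce^{-2t/n^p}.
\]

\textup{(3)} As $t\to\infty$, the functions $u-t/n^p$ converge in
$C^\infty(\Sp^n)$ to a smooth function, at the rate $e^{-2t/n^p}$ in every
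$C^m$-norm. In particular $\graph(u/t)$ converges in $C^\infty$ to the geodesic
sphere of radius $n^{-p}$.
\end{thm}

Three observations shorten the proof.

First, the speed and the normal components of Killing fields solve the same
linear equation. Comparing them bounds $F$ from above and, once $F$ is bounded
from below, gives the optimal gradient decay (Lemma \ref{killing}). This
replaces all the gradient computations of \cite{S1,S2}.

Second, once the curvatures are bounded, a single application of Bernstein's
method gives their optimal decay (Theorem \ref{decay}). There is no need to
prove convergence first and then improve the rate in stages.

Third, in the time variable $\tau=1-e^{-2t/n^p}$ the function $u-t/n^p$ solves
a uniformly parabolic equation that is smooth up to $\tau=1$. So convergence in
$C^\infty$ is ordinary parabolic regularity on a finite interval. This replaces
the inductive estimates of higher order in \cite[Sections 5 and 6]{S1}.

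Several ingredients are borrowed. Comparing the speed with other solutions of
the linearized flow is a familiar device; see for instance \cite{ALM}.
Isometries also yield gradient bounds through Aleksandrov reflection, see
\cite{CG} and, in hyperbolic space, \cite{BEM}. The test functions in
Propositions \ref{speed} and \ref{curv} are essentially those of \cite{G11,S1},
and concavity is used in Proposition \ref{curv} as it is there and in
\cite{SUW}. Neves \cite{N} used a similar change of time for a quasilinear
equation that arises in constructing asymptotically hyperbolic metrics. No
estimate from these papers is assumed. We quote only short time existence,
standard facts on hypersurfaces and symmetric functions, and the Krylov and
Schauder estimates.

\section{Setting and general facts}

We put $\beta=n^{-p}$ and $\Psi=F^{-p}$. The letters $C$ and $\delta$ denote
positive constants that depend only on the data of Theorem \ref{main} and may
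change from line to line.

\subsection*{Graphs}
We regard $\Hy^{n+1}$ as the hyperboloid
$\{x=(x^0,\hat x)\colon (x^0)^2-|\hat x|^2=1,\ x^0>0\}$ in Minkowski space,
with polar coordinates $x=(\cosh r,\sinh r\,\theta)$, $\theta\in\Sp^n$. The
round metric $\sigma$ has connection $D$, and derivatives $D^ku$ are measured
with $\sigma$. The induced metric $g$ of a hypersurface has connection $\n$.
For the graph $r=u(\theta)$ the metric and the second fundamental form $h$
satisfy
\begin{equation}\label{graph}
g=\sinh^2u\,\sigma+Du\otimes Du,\qquad
D^2u=\coth u\,(g+Du\otimes Du)-vh,
\end{equation}
where $v^2=1+|Du|^2/\sinh^2u$. The time components of $x$ and of
$\nu=(\nu^0,\hat\nu)$ are
\[
\rho:=x^0=\cosh u,\qquad s:=\nu^0=v^{-1}\sinh u>0 .
\]
Since $|\n u|^2=1-v^{-2}$, we have
\begin{equation}\label{rhos}
\rho^2-s^2=1+|\n\rho|^2=1+v^{-2}|Du|^2 .
\end{equation}
The formulas of Gauss and Weingarten read
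\begin{equation}\label{GW}
\n_i\n_jx=-h_{ij}\nu+g_{ij}x,\qquad \n_i\nu=h_i^k\n_kx,
\end{equation}
and $\n h$ is totally symmetric by the Codazzi equation. At a given point we
always use an orthonormal basis $e_1,\dots,e_n$ of principal directions, with
$\ka_1\le\dots\le\ka_n$. In particular $\n_is=\ka_i\n_i\rho$.

\subsection*{The speed}
Write $F_i=\del F/\del\ka_i$. Concavity and homogeneity give
$F(\ka')\le\sum_iF_i(\ka)\ka_i'$ for $\ka,\ka'\in\Gamma$. Taking either point to
be $(1,\dots,1)$, where all $F_i$ equal $1$, we get
\begin{equation}\label{FH}
F\le\ka_1+\dots+\ka_n,\qquad \textstyle\sum_iF_i\ge n .
\end{equation}
Let $a^{ij}=-\del\Psi/\del h_{ij}$. This tensor is diagonal, with entries
$a_i=pF^{-p-1}F_i>0$. We set
\[
a=\sum_ia_i,\qquad P=\sum_ia_i\ka_i^2,\qquad\text{and note}\qquad
\sum_ia_i\ka_i=p\Psi,\qquad a\ge pn\Psi^{1+1/p}.
\]
The function $\Psi$ is convex and symmetric, so $a_1\ge\dots\ge a_n$. It is
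also smooth and convex as a function of $(h_{ij})$, on the convex set of
symmetric matrices with eigenvalues in $\Gamma$. For symmetric $(\omega_{kl})$
its second derivative is
\begin{equation}\label{second}
\Psi^{kl,rs}\omega_{kl}\omega_{rs}
=\sum_{k,l}\frac{\del^2\Psi}{\del\ka_k\del\ka_l}\omega_{kk}\omega_{ll}
+\sum_{k\ne l}\frac{a_l-a_k}{\ka_k-\ka_l}\,\omega_{kl}^2 ,
\end{equation}
where the quotient is read as a limit if $\ka_k=\ka_l$; see
\cite[Section 2.1]{G06} and \cite[Theorem 5.1]{A07}. The first sum is
nonnegative, and so is each term of the second.

\subsection*{Evolution equations}
For graphs, \eqref{flow} is equivalent, after a time dependent
reparametrization, to the scalar equation
\begin{equation}\label{scalar}
\del_tu=v\Psi\quad\text{on }\Sp^n,
\end{equation}
which is strictly parabolic at admissible functions. Hence there is a unique
smooth solution by admissible graphs on a maximal interval $[0,T^*)$
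\cite[Sections 2.5 and 2.6]{G06}. Being a graph is an open condition, so any
smooth admissible solution of \eqref{flow} agrees with this one where both are
defined.

A dot denotes the time derivative at a fixed point of $M$, and
\[
\cL f=\dot f-a^{ij}\n_i\n_jf .
\]
On vector valued functions $\cL$ acts componentwise. By a \emph{maximum point}
of a function $W$ we mean a point $(t_0,\xi_0)$, $t_0>0$, where $W$ attains its
maximum over $[0,t_0]\times M$. If $W$ is smooth, then $\n W=0$ and
$\cL W\ge0$ there. To bound $W$ from above it suffices to bound it at its
maximum points.

\begin{lem}
Along the flow,
\begin{align}
\cL x&=(p+1)\Psi\nu-ax,\label{Lx}\\
\cL\nu&=P\nu+(1-p)\Psi x,\label{Lnu}\\
\cL\Psi&=(P-a)\Psi.\label{LPsi}
\end{align}
In particular
\begin{equation}\label{Lrs}
\cL\rho=(p+1)\Psi s-a\rho,\qquad \cL s=Ps+(1-p)\Psi\rho .
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{Lx} follows from \eqref{GW}. Since $\nu$ remains a unit vector
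orthogonal to $x$ and to the $\n_ix$, we have $\dot\nu=-\n\Psi+\Psi x$. By
\eqref{GW} and the Codazzi equation,
$a^{ij}\n_i\n_j\nu=-\n\Psi-P\nu+p\Psi x$. This proves \eqref{Lnu}.
Differentiating the Weingarten formula in time gives
\begin{equation}\label{hdot}
\dot h^i_j=-\n^i\n_j\Psi-\Psi h^i_kh^k_j+\Psi\delta^i_j,
\end{equation}
and contracting with $-a^j_i$ gives \eqref{LPsi}.
\end{proof}

\begin{lem}\label{kn}
Near any given point of $(0,T^*)\times M$ there is a smooth function
$\zeta\le\ka_n$ which, at that point, satisfies $\zeta=\ka_n$ and
\begin{equation}\label{Lk}
\cL\zeta\le(P+a)\ka_n-(p+1)\Psi\ka_n^2+(1-p)\Psi
-2\sum_{\ka_i<\ka_n}\frac{a_i-a_n}{\ka_n-\ka_i}(\n_i\zeta)^2 .
\end{equation}
\end{lem}

\begin{proof}
Extend $e_n$ to a time independent vector field $e$ with $\n e=0$ at the point,
and let $\zeta=h(e,e)/g(e,e)$. Since $e_n$ is an eigenvector, at the point we
have $\dot\zeta=\dot h^n_n$, $\n_i\zeta=\n_ih_{nn}=\n_nh_{in}$ and
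$\n_i\n_i\zeta=\n_i\n_ih_{nn}$. By \eqref{hdot},
\[
\dot\zeta=\sum_ia_i\n_n\n_nh_{ii}-\Psi^{kl,rs}\n_nh_{kl}\n_nh_{rs}
-\Psi\ka_n^2+\Psi .
\]
The Codazzi and Gauss equations and the Ricci identity give
\[
\n_n\n_nh_{ii}=\n_i\n_ih_{nn}+(\ka_i-\ka_n)(\ka_i\ka_n-1),
\]
and $\sum_ia_i(\ka_i-\ka_n)(\ka_i\ka_n-1)=(P+a)\ka_n-p\Psi(\ka_n^2+1)$. Now
apply \eqref{second} to $\omega=\n_nh$, keeping only the terms with
$\{k,l\}=\{i,n\}$ and $\ka_i<\ka_n$.
\end{proof}

If a test function is increasing in $\ka_n$, a maximum point remains a local
maximum point when $\ka_n$ is replaced by $\zeta$. At maximum points we may
therefore treat $\ka_n$ as a smooth function satisfying \eqref{Lk}.

Finally we state the regularity theorem that we use.

\begin{thm}[Krylov, Schauder]\label{reg}
Let $T<\infty$, and let $w\in C^\infty([0,T)\times\Sp^n)$ solve
\[
\del_\tau w=E(\tau,\theta,w,Dw,D^2w),
\]
where $E$ is smooth on an open set $\Omega$. Suppose that for $0\le\tau\le T$
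the slices of $\Omega$ in the variable $D^2w$ are convex, and that on them $E$
is convex and $\del E/\del(D^2w)$ is positive definite. If
$(\tau,\theta,w,Dw,D^2w)$ stays in a compact subset of $\Omega$, then $w$
extends to a smooth function on $[0,T]\times\Sp^n$.
\end{thm}

Indeed, Krylov's interior estimate \cite[Section 5.5]{K} (see also
\cite[Theorem 4]{A04}), applied to $-w$, bounds $D^2w$ and $\del_\tau w$ in a
parabolic H\"older norm, uniformly up to $\tau=T$. The Schauder estimates
\cite[Chapter IV]{L} for the differentiated equation then bound all derivatives
of $w$.

\section{Long time existence}

All estimates in this section hold on $[0,T^*)$, with constants independent
of $T^*$.

\subsection*{$C^0$-estimates}

\begin{lem}\label{C0}
We have $u\ge\min u(0,\cdot)>0$ and $|u-\beta t|\le C$.
\end{lem}

\begin{proof}
At a spatial maximum of $u$, \eqref{graph} gives $\ka_i\ge\coth u>1$, so
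$\del_tu\le\beta$. At a spatial minimum, $\ka_i\le\coth u$, so
$\del_tu\ge\beta\tanh^pu$. Thus the locally Lipschitz function
$m(t)=\min u(t,\cdot)$ satisfies $m'\ge\beta\tanh^pm$ almost everywhere. This
gives first $m\ge m(0)+\delta t$, and then
$m'\ge\beta-Ce^{-2m}\ge\beta-Ce^{-2\delta t}$. Integrating, we obtain
$m\ge\beta t-C$.
\end{proof}

Consequently $\rho$ and $\sinh u$ lie between $\delta e^{\beta t}$ and
$Ce^{\beta t}$. We write
\[
\tilde\rho=e^{-\beta t}\rho,\qquad \tilde s=e^{-\beta t}s .
\]

\subsection*{$C^1$-estimates}

\begin{lem}\label{killing}
We have $1\le\rho^2-s^2\le C\Psi^2$.
\end{lem}

\begin{proof}
The first inequality is contained in \eqref{rhos}. For the second, consider
\[
b=\rho\hat\nu-s\hat x\in\R^{n+1}.
\]
Its entries are the normal components of the Killing fields that generate the
translations of $\Hy^{n+1}$ along the coordinate axes. From
$|\hat x|^2=\rho^2-1$, $|\hat\nu|^2=1+s^2$ and $\hat x\cdot\hat\nu=\rho s$ we get
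$|b|^2=\rho^2-s^2$. When we compute $\cL b$ by the product rule, the gradient
terms cancel, because $\n_i\rho\,\n_i\hat\nu=\n_is\,\n_i\hat x$ for each $i$.
So \eqref{Lx} and \eqref{Lnu} give
\[
\cL b=(P-a)b,
\]
which is the linear equation \eqref{LPsi} satisfied by $\Psi$. Choose $C$ with
$|b|\le C\Psi$ at $t=0$. For every unit vector $e\in\R^{n+1}$, the solution
$C\Psi-b\cdot e$ stays nonnegative by the maximum principle. Hence
$|b|\le C\Psi$ for all $t$.
\end{proof}

By \eqref{LPsi} and \eqref{Lrs}, at a spatial critical point of $\Psi/s$ we have
\begin{equation}\label{quot}
\cL\log\frac\Psi s=-a+(p-1)\Psi\frac\rho s .
\end{equation}

\begin{lem}\label{star}
We have $\delta\le\tilde s\le\tilde\rho\le C$. In particular $v\le\rho/s\le C$.
\end{lem}

\begin{proof}
Only the lower bound for $\tilde s$ needs proof. If $p\le1$, the right side of
\eqref{quot} is negative, so $\Psi\le Cs$. Lemma \ref{killing} then gives
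$\rho^2\le s^2+C\Psi^2\le Cs^2$.

If $p>1$, all $\ka_i$ are positive. At a spatial minimum of $s$ the relation
$\n_is=\ka_i\n_i\rho$ forces $\n\rho=0$. Hence $v=1$ and
$s=\sinh u\ge\delta e^{\beta t}$ there.
\end{proof}

This is the only place where the cases $p\le1$ and $p>1$ differ.

\subsection*{Curvature estimates and long time existence}

\begin{prop}\label{speed}
We have $\delta\le\Psi\le C$.
\end{prop}

\begin{proof}
The lower bound is contained in Lemma \ref{killing}. At a maximum point of
$\log(\Psi/\tilde s)$, equation \eqref{quot} and Lemma \ref{star} give
\[
0\le\beta-pn\Psi^{1+1/p}+C\Psi ,
\]
so $\Psi\le C$ there. As $\delta\le\tilde s\le C$, the upper bound follows.
\end{proof}

\begin{prop}\label{curv}
The principal curvatures stay in a compact subset of $\Gamma$.
\end{prop}

\begin{proof}
It suffices to bound $\ka_n$ from above. Indeed $\sum_i\ka_i>0$ by \eqref{FH},
so $|\ka|$ is then bounded, and $F\ge\delta$ keeps $\ka$ away from
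$\del\Gamma$.

Fix a constant $\mu>0$ with $\tilde s\ge2\mu$, and let
\[
W=\log\ka_n-\log(\tilde s-\mu)+\tilde\rho/\mu .
\]
The last two terms are bounded, so we need only bound $\ka_n$ at a maximum
point of $W$. We may assume $\ka_n\ge1$ there. Put
\[
X_i=\n_i\log\ka_n,\qquad
Y_i=\n_i\log(\tilde s-\mu)=\frac{\ka_i\n_i\tilde\rho}{\tilde s-\mu}.
\]
Then $X_i=Y_i-\n_i\tilde\rho/\mu$, and $|\n\tilde\rho|\le\tilde\rho\le C$ by
\eqref{rhos}. Hence
\begin{equation}\label{XY}
X_i^2-Y_i^2\le C(1+|\ka_i|).
\end{equation}
By \eqref{Lrs} and the bounds already proved,
\[
-\cL\log(\tilde s-\mu)\le C-(1+\delta)P-\sum_ia_iY_i^2,\qquad
\cL(\tilde\rho/\mu)\le C-a .
\]
Together with \eqref{Lk} this yields
\[
0\le\cL W\le C-\delta\ka_n-\delta P+\sum_iR_i,\qquad
R_i=a_i(X_i^2-Y_i^2)-\frac{2\ka_n(a_i-a_n)}{\ka_n-\ka_i}X_i^2,
\]
where the last term of $R_i$ is omitted if $\ka_i=\ka_n$.

If $|\ka_i|\ge\ka_n$, then \eqref{XY} gives $R_i\le Ca_i|\ka_i|\le CP/\ka_n$.
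If $|\ka_i|<\ka_n$, then $\ka_n-\ka_i<2\ka_n$, and since $a_i\ge a_n$,
\[
R_i\le a_nX_i^2-a_iY_i^2\le a_n(X_i^2-Y_i^2)\le Ca_n\ka_n\le CP/\ka_n .
\]
Thus $0\le C-\delta\ka_n+(C/\ka_n-\delta)P$, which bounds $\ka_n$.
\end{proof}

\begin{thm}\label{long}
$T^*=\infty$.
\end{thm}

\begin{proof}
Suppose $T^*<\infty$. By Lemmas \ref{C0} and \ref{star}, $u$, $1/u$ and $Du$
are bounded. By Proposition \ref{curv} and \eqref{graph}, so is $D^2u$, and the
curvatures stay in a compact subset of $\Gamma$. Since $h$ is affine in $D^2u$,
the right side of \eqref{scalar} is convex in $D^2u$. By Theorem \ref{reg}, $u$
extends smoothly to $t=T^*$, and $u(T^*,\cdot)$ is admissible. Short time
existence continues the solution beyond $T^*$, a contradiction.
\end{proof}

This proves part (1) of Theorem \ref{main}.

\section{Decay estimates in $C^1$ and $C^2$}

\subsection*{The gradient}

\begin{lem}\label{grad}
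We have $|Du|\le C$, and the function $y=\tilde\rho-\tilde s$ satisfies
$0<y\le Ce^{-2\beta t}$.
\end{lem}

\begin{proof}
Lemma \ref{killing} and Proposition \ref{speed} give $1\le\rho^2-s^2\le C$. The
first claim follows from \eqref{rhos} and $v\le C$. The second follows from
$y=e^{-\beta t}(\rho^2-s^2)/(\rho+s)$.
\end{proof}

\subsection*{The curvatures}

\begin{thm}\label{decay}
We have $|\ka_i-1|\le Ce^{-2\beta t}$ for all $i$, and $|D^2u|\le C$.
\end{thm}

\begin{proof}
Let
\[
A^2=\sum_i(\ka_i-1)^2,\qquad S=\sum_ia_i(\ka_i-1)^2=P+a-2p\Psi .
\]
At $\ka=(1,\dots,1)$ we have $\Psi=\beta$ and $a=p\beta$. Since $\ka$ stays in a
compact subset of $\Gamma$, it follows that
\[
\delta A^2\le S\le CA^2,\qquad |\Psi-\beta|+|a-p\beta|\le CA .
\]
We claim that both $f=\ka_n-1$ and $f=\Psi-\beta$ satisfy
\begin{equation}\label{Lf}
\cL f+2\beta f\le CA^2,
\end{equation}
the former in the sense of Lemma \ref{kn}. For $f=\ka_n-1$, inequality
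\eqref{Lk} gives
\[
\cL f\le S\ka_n-2\Psi f-(p+1)\Psi f^2 .
\]
For $f=\Psi-\beta$, convexity of $\Psi$ gives $\sum_ia_i(\ka_i-1)\le-f$, so by
\eqref{LPsi}
\[
\cL f=\Psi\Big(S+2\sum_ia_i(\ka_i-1)\Big)\le\Psi S-2\Psi f .
\]
In both cases $|(\Psi-\beta)f|\le CA^2$, and \eqref{Lf} follows.

The function $y$ supplies a term that absorbs the right side of \eqref{Lf}.
Substituting $P=S+2p\Psi-a$ in \eqref{Lrs}, we find
\[
\cL y=-\tilde sS-\big(a+(1-p)\Psi+\beta\big)y .
\]
The coefficient of $y$ in parentheses differs from $2\beta$ by at most $CA$. By
Young's inequality and Lemma \ref{grad},
\begin{equation}\label{Ly}
\cL y+2\beta y\le-2\delta A^2+CAy\le-\delta A^2+Ce^{-4\beta t}.
\end{equation}
Now choose first $\Lambda$ and then $\Lambda'$ large. By \eqref{Lf} and
\eqref{Ly}, the function
\[
W=e^{2\beta t}(f+\Lambda y)+\Lambda'e^{-2\beta t}
\]
satisfies $\cL W<0$. It therefore has no maximum point and is bounded above.
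As $y>0$, we conclude that $f\le Ce^{-2\beta t}$ for both choices of $f$, that
is,
\[
\ka_n\le1+Ce^{-2\beta t},\qquad F\ge n-Ce^{-2\beta t}.
\]
By \eqref{FH}, $\ka_1\ge F-(n-1)\ka_n\ge1-Ce^{-2\beta t}$. This proves the first
assertion.

For the second, write \eqref{graph} as
\[
D^2u=(\coth u-v)g-v(h-g)+\coth u\,Du\otimes Du .
\]
By Lemmas \ref{C0} and \ref{grad}, $g\le Ce^{2\beta t}\sigma$ and
$|\coth u-v|\le Ce^{-2\beta t}$. Hence each term is bounded.
\end{proof}

This proves part (2) of Theorem \ref{main}.

\section{Estimates of higher order and convergence to a sphere}

Put $\eta=\sinh^{-2}u$ and $\gamma=\eta g=\sigma+\eta\,Du\otimes Du$, with
inverse $(\gamma^{ij})$. Then $v=\sqrt{1+\eta|Du|^2}$, and \eqref{graph} becomes
\begin{equation}\label{heta}
h^i_j=\frac1v\Big(\sqrt{1+\eta}\;\delta^i_j
+\eta\,\gamma^{ik}\big(\sqrt{1+\eta}\,D_ku\,D_ju-D_kD_ju\big)\Big).
\end{equation}
In the next lemma we regard $\eta$, $Du$ and $D^2u$ as independent variables,
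suppressing the base point $\theta$. Let $U$ be the open set where $1+\eta>0$,
$1+\eta|Du|^2>0$, and the $\gamma$-self-adjoint map \eqref{heta} has its
eigenvalues in $\Gamma$. It contains all points with $\eta=0$, since there
$h^i_j=\delta^i_j$.

\begin{lem}\label{divide}
There is a smooth function $G$ on $U$ such that
\[
v\Psi=\beta+\eta\,G(\eta,Du,D^2u).
\]
For $\eta\ge0$ the slices of $U$ in the variable $D^2u$ are convex, $G$ is
convex on them, and $\del G/\del(D^2u)$ is positive definite.
\end{lem}

\begin{proof}
The function $N=v\Psi-\beta$ is smooth on $U$ and vanishes where $\eta=0$. So
$G=N/\eta$ extends smoothly across $\eta=0$, locally as
$\int_0^1\del_\eta N(r\eta,\cdot)\,dr$. Since \eqref{heta} is affine in $D^2u$,
the slices are convex and $G$ is convex on them for $\eta>0$. Moreover
$\del G/\del(D^2u)$ has the eigenvalues $a_1,\dots,a_n$ with respect to
$\gamma$. Both statements about $G$ pass to the limit $\eta=0$, where
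$a_i=p\beta/n>0$.
\end{proof}

\begin{thm}\label{smooth}
The function $w=u-\beta t$, regarded as a function of
$\tau=1-e^{-2\beta t}\in[0,1)$ and $\theta\in\Sp^n$, extends smoothly to
$[0,1]\times\Sp^n$.
\end{thm}

\begin{proof}
Since $e^{-2u}=(1-\tau)e^{-2w}$, we have
\[
\eta=(1-\tau)q,\qquad
q=q(\tau,w)=\frac{4e^{-2w}}{\big(1-(1-\tau)e^{-2w}\big)^2}.
\]
By \eqref{scalar} and Lemma \ref{divide}, $\del_tw=\eta G$. As
$d\tau/dt=2\beta(1-\tau)$, the factor $1-\tau$ cancels, and
\begin{equation}\label{final}
\del_\tau w=\frac{q}{2\beta}\,G\big((1-\tau)q,\,Dw,\,D^2w\big).
\end{equation}
The right side is smooth on the open set $\Omega$ where $(1-\tau)e^{-2w}<1$ and
the argument of $G$ lies in $U$. By Lemma \ref{divide} it satisfies the
structural hypotheses of Theorem \ref{reg} with $T=1$.

Along the solution, $w$, $Dw$ and $D^2w$ are bounded by Lemma \ref{C0}, Lemma
\ref{grad} and Theorem \ref{decay}. Furthermore
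$(1-\tau)e^{-2w}\le e^{-2\min u(0,\cdot)}<1$, $\eta\ge0$, and the eigenvalues of
\eqref{heta} stay in a compact subset of $\Gamma$. Hence
$(\tau,\theta,w,Dw,D^2w)$ stays in a compact subset of $\Omega$, and Theorem
\ref{reg} applies.
\end{proof}

Let $w_\infty$ be the value of $w$ at $\tau=1$. By Theorem \ref{smooth}, for
every $m$,
\[
\|u(t,\cdot)-\beta t-w_\infty\|_{C^m(\Sp^n)}\le C_m(1-\tau)=C_me^{-2\beta t}.
\]
In particular $u/t\to\beta$ in $C^\infty(\Sp^n)$. This proves part (3) and
completes the proof of Theorem \ref{main}.

\begin{rem}
Taylor's formula at $\tau=1$ gives an asymptotic expansion of $u-\beta t$ in
powers of $e^{-2\beta t}$, to every order. The limit $w_\infty$ need not be
constant; see \cite{HW} for the inverse mean curvature flow. The rate in part
(2) is sharp for every solution, because at a spatial maximum of $u$ we have
$\ka_i\ge\coth u\ge1+\delta e^{-2\beta t}$.
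\end{rem}

\begin{thebibliography}{99}

\bibitem{A04} B.~Andrews, \emph{Fully nonlinear parabolic equations in two
space variables}, arXiv:math/0402235.

\bibitem{A07} B.~Andrews, \emph{Pinching estimates and motion of hypersurfaces
by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

\bibitem{ALM} B.~Andrews, M.~Langford and J.~McCoy, \emph{Non-collapsing in
fully non-linear curvature flows}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire \textbf{30} (2013), 23--32.

\bibitem{BEM} T.~Bourni, J.~M.~Espinar and A.~Mishra, \emph{Aleksandrov
reflection for geometric flows in hyperbolic spaces}, arXiv:2602.12186.

\bibitem{CG} B.~Chow and R.~Gulliver, \emph{Aleksandrov reflection and
geometric evolution of hypersurfaces}, Comm. Anal. Geom. \textbf{9} (2001),
261--280.

\bibitem{D} Q.~Ding, \emph{The inverse mean curvature flow in rotationally
symmetric spaces}, Chin. Ann. Math. Ser. B \textbf{32} (2011), 27--44.

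\bibitem{G90} C.~Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres},
J. Differential Geom. \textbf{32} (1990), 299--314.

\bibitem{G06} C.~Gerhardt, \emph{Curvature problems}, Series in Geometry and
Topology, vol.~39, International Press, 2006.

\bibitem{G11} C.~Gerhardt, \emph{Inverse curvature flows in hyperbolic space},
J. Differential Geom. \textbf{89} (2011), 487--527.

\bibitem{G14} C.~Gerhardt, \emph{Non-scale-invariant inverse curvature flows in
Euclidean space}, Calc. Var. Partial Differential Equations \textbf{49} (2014),
471--489.

\bibitem{HW} P.-K.~Hung and M.-T.~Wang, \emph{Inverse mean curvature flows in
the hyperbolic 3-space revisited}, Calc. Var. Partial Differential Equations
\textbf{54} (2015), 119--126.

\bibitem{K} N.~V.~Krylov, \emph{Nonlinear elliptic and parabolic equations of
the second order}, Reidel, Dordrecht, 1987.

\bibitem{L} G.~M.~Lieberman, \emph{Second order parabolic differential
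equations}, World Scientific, 1996.

\bibitem{N} A.~Neves, \emph{Insufficient convergence of inverse mean curvature
flow on asymptotically hyperbolic manifolds}, J. Differential Geom. \textbf{84}
(2010), 191--229.

\bibitem{S1} J.~Scheuer, \emph{Non-scale-invariant inverse curvature flows in
hyperbolic space}, Calc. Var. Partial Differential Equations \textbf{53}
(2015), 91--123; arXiv:1210.2863.

\bibitem{S2} J.~Scheuer, \emph{Gradient estimates for inverse curvature flows
in hyperbolic space}, Geom. Flows \textbf{1} (2015), 11--16; arXiv:1410.1293.

\bibitem{S3} J.~Scheuer, \emph{Inverse curvature flows in Riemannian warped
products}, J. Funct. Anal. \textbf{276} (2019), 1097--1144; arXiv:1712.09521.

\bibitem{SUW} W.~Sheng, J.~Urbas and X.-J.~Wang, \emph{Interior curvature
bounds for a class of curvature equations}, Duke Math. J. \textbf{123} (2004),
235--264.

\bibitem{U} J.~Urbas, \emph{On the expansion of starshaped hypersurfaces by
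symmetric functions of their principal curvatures}, Math. Z. \textbf{205}
(1990), 355--372.

\end{thebibliography}

\end{document}
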